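\documentclass[english]{scrartcl}
\usepackage[a4paper,margin=2.9cm]{geometry}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem,cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{D}}

\title{\LARGE A Short Stability Proof for Distance-Only Formation Control Using Half-Period Averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1cm}

\begin{abstract}
We consider the control law of Suttner and Sun, which steers point agents into an infinitesimally rigid formation from distance measurements alone. We give a short, self-contained proof of their stability theorem, with the same hypotheses and the same decay estimate. In particular, the frequencies of the sinusoidal inputs may be small and need not have a common period. The idea is to replace a trajectory by the arithmetic mean of finitely many of its time shifts. The shifts are sums of half-periods, so that the leading oscillations cancel exactly. A first-order Taylor expansion then shows that the potential of the mean satisfies $\dot V\le-cV^2$, and that the mean has finite length. No integration by parts and no iterated Lie derivatives are needed.
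\end{abstract}

\section{Introduction}
In distance-based formation control, a team of agents has to attain prescribed distances along the edges of a graph. The standard solution is the negative gradient flow of a potential that measures the distance errors. It converges locally if the target formations are infinitesimally rigid~\cite{Krick2009,Sun2016}, but each agent must sense the relative positions of its neighbors.

Suttner and Sun~\cite{SS2018} showed that sensing the distances is enough. In their control law, each agent oscillates with amplitudes that depend on the value of its own potential. As in extremum seeking by Lie bracket approximations~\cite{Duerr2013}, the oscillations produce a slow drift in a descent direction. Their main theorem states that every trajectory with a small initial potential converges to a target formation, and that the potential decays at least like $1/t$.

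A notable feature of this theorem is that the frequencies only have to be pairwise distinct. When the frequencies are integer multiples of a common one, the solution can be expanded over one period. This is the approach of~\cite{GZE2018}, which treats an isolated minimum and large frequencies. Without a common period, the proof in~\cite{SS2018} relies on the averaging method of~\cite{Kurzweil1988,Liu1997}. It integrates by parts twice and estimates Lie derivatives up to third order, along vector fields of limited smoothness. For further developments, see~\cite{Suttner2020}, and see~\cite{SS2019} for practical stability of double-integrator agents.

The present paper uses a substitute for the missing period. The mean of $g(t)$ and $g(t+\pi/\lambda)$ contains no oscillation of frequency~$\lambda$. Only finitely many frequencies occur in the first two orders of the motion, and we apply this operation once for each of them. The resulting mean of a trajectory stays close to the trajectory, and it moves along the Lie bracket direction up to a smaller error. Both the decay estimate and the convergence follow directly from this one statement. We also replace the orbit space analysis in~\cite{SS2018} by a short nearest-point argument. The origins of these ideas are discussed in Section~\ref{sec:comparison}.

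Section~\ref{sec:basics} fixes the notation, and Section~\ref{sec:rigidity} proves the gradient estimates. The control law and the theorem are stated in Section~\ref{sec:control}, and the theorem is proved in Section~\ref{sec:proof}. Sections~\ref{sec:comparison} and~\ref{sec:conclusions} contain a comparison with earlier work and conclusions.

\section{Basic definitions and notation}\label{sec:basics}
The positions of $N$ agents in $\R^n$ form a point $p=(p_1,\ldots,p_N)\in\R^{nN}$. Inner products and norms are Euclidean. We write $\D$ for the derivative with respect to~$p$, $\nabla$ for the gradient, and $\nabla_i$ for the gradient with respect to~$p_i$.

The notation $a=O(b)$ means $\|a\|\le Cb$. Unless stated otherwise, $C$ depends only on the fixed data of the problem: the dimension, the graph, the desired distances, and the parameters of the control law. It never depends on the time or on the trajectory.

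For a finite set $\Lambda\subset(0,\infty)$, a \emph{trigonometric polynomial with frequencies in $\Lambda$} is a map
\[
\tau\mapsto\alpha_0+\sum_{\lambda\in\Lambda}\big(\alpha_\lambda\cos(\lambda\tau)+\beta_\lambda\sin(\lambda\tau)\big)
\]
with vector coefficients. We call $\alpha_0$ its \emph{constant term}.

\section{Infinitesimal rigidity and gradient estimates}\label{sec:rigidity}

\subsection{Infinitesimal rigidity}
Let $G$ be an undirected graph on $\{1,\ldots,N\}$ with a nonempty edge set~$E$. Its \emph{edge map} is $f_G(p):=(\|p_j-p_i\|^2)_{ij\in E}$. Let $K$ be the complete graph on the same vertices. For $q\in\R^{nN}$, consider the closed set $M_q:=f_K^{-1}(f_K(q))$. It is classical that $M_q$ is a smooth submanifold of $\R^{nN}$, and that it consists of the points $(Aq_1,\ldots,Aq_N)$, where $A$ is an isometry of~$\R^n$; see~\cite{Asimow1978}. We use nothing else from rigidity theory, apart from the following definition~\cite{Asimow1979}.

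\begin{definition}
The framework $G(q)$ is \emph{infinitesimally rigid} if $\ker\D f_G(q)$ is the tangent space of $M_q$ at~$q$.
\end{definition}

\subsection{Gradient estimates}
Fix numbers $d_{ij}\ge0$ for $ij\in E$, and put $d:=(d_{ij}^2)_{ij\in E}$. The \emph{global} and \emph{local potentials} are
\[
\psi(p):=\frac14\|f_G(p)-d\|^2,\qquad
\psi_i(p):=\frac14\sum_{j\colon ij\in E}\big(\|p_j-p_i\|^2-d_{ij}^2\big)^2 .
\]
They satisfy $0\le\psi_i\le\psi$ and $\nabla_i\psi_i=\nabla_i\psi$. For $L>0$, define the convex set
\[
\Omega_L:=\{p\in\R^{nN} \mid \|p_j-p_i\|\le L\text{ for all }ij\in E\}.
\]
Each sublevel set of $\psi$ is contained in some $\Omega_L$. The potentials and their derivatives are polynomials in the edge vectors $p_j-p_i$, so they are bounded on~$\Omega_L$. The formula $\nabla\psi=\frac12\D f_G^\top(f_G-d)$ and its analogue for $\psi_i$ show that
\begin{equation}\label{eq:upper}
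\nabla\psi=O(\psi^{1/2}),\qquad \nabla\psi_i=O(\psi_i^{1/2})\qquad\text{on }\Omega_L,
\end{equation}
with constants that depend on~$L$. Rigidity provides the reverse inequality for~$\psi$.

\begin{proposition}\label{prop:lower}
Assume that $G(q)$ is infinitesimally rigid whenever $\psi(q)=0$. Then there are $c_\psi,r_\psi>0$ such that $\|\nabla\psi(p)\|^2\ge c_\psi\psi(p)$ whenever $\psi(p)\le r_\psi$.
\end{proposition}
\begin{proof}
Otherwise there are points $p^m$, $m=1,2,\ldots$, with
\begin{equation}\label{eq:contra}
\psi(p^m)\le 1/m\qquad\text{and}\qquad\|\nabla\psi(p^m)\|^2<\psi(p^m)/m .
\end{equation}
Neither $\psi$ nor $\|\nabla\psi\|$ changes when a connected component of $G$ is moved by an isometry of~$\R^n$. Translating one vertex of each component to the origin makes the sequence bounded. Along a subsequence, $p^m$ then converges to a point $q$ with $\psi(q)=0$.

Choose a point of $M_q$ nearest to $p^m$, and apply to $p^m$ an isometry of $\R^n$ that takes this point to~$q$. This preserves \eqref{eq:contra} and the distance to~$M_q$. So we may assume that $q$ itself is a nearest point. Then $v^m:=p^m-q$ tends to $0$ and is orthogonal to the tangent space of $M_q$ at $q$, which is the kernel of $R:=\D f_G(q)$. By Taylor's formula, with constants depending on~$q$,
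\[
\psi(p^m)=O(\|v^m\|^2),\qquad \nabla\psi(p^m)=\tfrac12R^\top Rv^m+O(\|v^m\|^2).
\]
Since $R^\top R$ is injective on $(\ker R)^\perp$, there is $\sigma>0$ with $\|\nabla\psi(p^m)\|\ge\sigma\|v^m\|$ for large~$m$. Hence $\psi(p^m)=O(\|\nabla\psi(p^m)\|^2)$, which contradicts~\eqref{eq:contra}.
\end{proof}

\section{Formation control}\label{sec:control}

\subsection{Problem description}
The setting is that of~\cite{SS2018}. Agent $i$ has its own orthonormal basis $b_{i,1},\ldots,b_{i,n}$ of $\R^n$ and moves according to
\begin{equation}\label{eq:agents}
\dot p_i=\sum_{k=1}^n u_{i,k}\,b_{i,k}
\end{equation}
with real inputs $u_{i,k}$. It senses the distances to its neighbors in $G$, and so it knows the value $\psi_i(p)$. The goal is to reach the \emph{set of desired formations} $\psi^{-1}(0)$, which is assumed to be nonempty.

\subsection{Control law and main statement}
Let $h_1,h_2\colon\R\to\R$ satisfy the following conditions for $\nu=1,2$:
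\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $h_\nu$ vanishes on $(-\infty,0]$, and it is bounded and of class $C^2$ on $(0,\infty)$;
\item\label{H2} $h_\nu(y)/y$, $h_\nu'(y)$, and $y\,h_\nu''(y)$ stay bounded as $y\downarrow0$;
\item\label{H3} there are $c_h,r_h>0$ such that $[h_1,h_2](y):=h_2'(y)h_1(y)-h_1'(y)h_2(y)\le-c_hy$ for all $y\in(0,r_h]$.
\end{enumerate}
These are conditions (Pi)--(Pvi) of~\cite{SS2018}. The functions $h_\nu$ need not be differentiable at $0$, and we use the convention $h_\nu'(0):=0$.

Let $\omega_{i,k}$ be $nN$ pairwise distinct positive numbers, let $\varphi_{i,k}\in\R$ be arbitrary, and put $\theta_{i,k}(t):=\omega_{i,k}t+\varphi_{i,k}$. The control law of Suttner and Sun is
\begin{equation}\label{eq:law}
u_{i,k}=\sqrt{\omega_{i,k}}\,\Big(h_1(\psi_i(p))\cos\theta_{i,k}(t)+h_2(\psi_i(p))\sin\theta_{i,k}(t)\Big).
\end{equation}
By Lemma~\ref{lem:taylor} below, the closed-loop system has a unique solution on $\R$ for each initial condition. We call these solutions \emph{trajectories}.

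\begin{theorem}[{\cite[Theorem~4.7]{SS2018}}]\label{thm:main}
Assume that $G(q)$ is infinitesimally rigid for every $q\in\psi^{-1}(0)$. Then there are $c,r>0$ with the following property. If $t_0\in\R$ and $\psi(p_0)\le r$, then the trajectory $\gamma$ of \eqref{eq:agents}, \eqref{eq:law} with $\gamma(t_0)=p_0$ converges to a point of $\psi^{-1}(0)$, and
\begin{equation}\label{eq:decay}
\psi(\gamma(t))\le\frac{2\,\psi(p_0)}{1+c\,\psi(p_0)\,(t-t_0)}\qquad\text{for all }t\ge t_0 .
\end{equation}
\end{theorem}

\section{Stability analysis of the closed-loop system}\label{sec:proof}
Let $B_{i,k}\in\R^{nN}$ have $b_{i,k}$ as its $i$th block and zeros elsewhere. The closed-loop system is $\dot p=F(t,p)$, where $F:=\sum_{i,k}u_{i,k}B_{i,k}$ with $u_{i,k}$ given by~\eqref{eq:law}. We compare it with the \emph{Lie bracket system} $\dot p=Y(p)$ of~\cite{SS2018}, whose $i$th block is
\[
Y_i(p):=\tfrac12\,[h_1,h_2](\psi_i(p))\,\nabla_i\psi(p).
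\]

\subsection{Boundedness properties}
\begin{lemma}\label{lem:taylor}
The map $F$ is bounded, and $F$ and $\D F$ are continuous. For $\tau\in\R$ and $p,p+w\in\Omega_L$, we have, with constants that depend on $L$,
\begin{gather*}
F(\tau,p)=O(\psi(p)),\qquad \D F(\tau,p)=O(\psi(p)^{1/2}),\\
F(\tau,p+w)=F(\tau,p)+\D F(\tau,p)\,w+O(\|w\|^2).
\end{gather*}
\end{lemma}
\begin{proof}
It suffices to prove the corresponding claims for $g:=h_\nu\circ\psi_i$, which is bounded by~\ref{H1}. The three quantities in \ref{H2} are bounded on each interval $(0,y_0]$. In particular, $g=O(\psi_i)$ on every~$\Omega_L$. At a zero of $\psi_i$, the function $\psi_i$ vanishes to second order, so $g$ is differentiable there with $\nabla g=0$. Thus
\begin{equation}\label{eq:chain}
\nabla g=h_\nu'(\psi_i)\,\nabla\psi_i
\end{equation}
holds everywhere. By \eqref{eq:upper}, $\nabla g=O(\psi_i^{1/2})$ on every $\Omega_L$, which also shows that $\nabla g$ is continuous at the zeros of~$\psi_i$. Away from these zeros, the Hessian
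\[
\nabla^2g=h_\nu''(\psi_i)\,\nabla\psi_i\nabla\psi_i^\top+h_\nu'(\psi_i)\,\nabla^2\psi_i
\]
is bounded on $\Omega_L$, again by~\eqref{eq:upper}. On a line segment in $\Omega_L$, either the polynomial $\psi_i$ has finitely many zeros, or it vanishes identically and then so does $\nabla g$. Hence $\nabla g$ is Lipschitz on the convex set $\Omega_L$, which gives the Taylor estimate.
\end{proof}

\begin{lemma}\label{lem:descent}
We have $Y(p)=O(\psi(p)^{3/2})$ for $\psi(p)\le1$. Under the assumption of Theorem~\ref{thm:main}, there are $\kappa>0$ and $\rho\in(0,1]$ such that $\langle\nabla\psi(p),Y(p)\rangle\le-\kappa\,\psi(p)^2$ for $\psi(p)\le\rho$.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{eq:upper}, because $[h_1,h_2](y)=O(y)$ on $[0,1]$. For the second, let $\psi(p)\le\rho:=\min\{1,r_h,r_\psi\}$, and choose $j$ such that $\|\nabla_j\psi\|$ is largest at~$p$. Proposition~\ref{prop:lower} gives $\|\nabla_j\psi\|^2\ge c_\psi\psi/N$. By \eqref{eq:upper}, $\psi_j\ge c_1\|\nabla_j\psi_j\|^2=c_1\|\nabla_j\psi\|^2$ with a constant $c_1>0$. Now \ref{H3} yields
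\[
\langle\nabla\psi,Y\rangle\le-\frac{c_h}{2}\sum_{i=1}^N\psi_i\,\|\nabla_i\psi\|^2\le-\frac{c_hc_1}{2}\,\|\nabla_j\psi\|^4\le-\frac{c_hc_1c_\psi^2}{2N^2}\,\psi^2.\qedhere
\]
\end{proof}

\subsection{Averaging}
Let $\Lambda$ be the set of all positive numbers of the form $\omega_{i,k}$ or $\omega_{i,k}\pm\omega_{j,l}$, and put $T:=\sum_{\lambda\in\Lambda}\pi/\lambda$. The \emph{half-period average} of a map $g\colon\R\to\R^{nN}$ is
\[
\bar g(t):=\frac1{2^{|\Lambda|}}\sum_{S\subseteq\Lambda}g\Big(t+\sum_{\lambda\in S}\frac\pi\lambda\Big).
\]
It is an arithmetic mean of values of $g$ on $[t,t+T]$, and it commutes with differentiation. It is only a tool of the analysis; the agents do not compute it.

\begin{lemma}\label{lem:mean}
If $g$ is a trigonometric polynomial with frequencies in $\Lambda$, then $\bar g$ equals the constant term of~$g$.
\end{lemma}
\begin{proof}
Constants are unchanged. For a sinusoid of frequency $\lambda\in\Lambda$, pair each set $S\not\ni\lambda$ with $S\cup\{\lambda\}$. The two arguments differ by half a period, so the two values cancel.
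\end{proof}

\begin{proposition}\label{prop:average}
Let $\gamma$ be a trajectory and let $t\in\R$. Put $p:=\gamma(t)$ and $\varepsilon:=\psi(p)^{1/2}$. If $\varepsilon\le1$, then
\[
\bar\gamma(t)=p+O(\varepsilon^2)\qquad\text{and}\qquad\dot{\bar\gamma}(t)=Y(p)+O(\varepsilon^4).
\]
\end{proposition}
\begin{proof}
We keep $t$ and $p$ fixed and put $w(\tau):=\gamma(\tau)-p$ for $\tau\in[t,t+T]$. Since $F$ is bounded, $w=O(1)$. Hence $p$ and $p+w(\tau)$ lie in $\Omega_L$ for some $L$ that depends only on the fixed data. Lemma~\ref{lem:taylor} gives $F(\tau,p)=O(\varepsilon^2)$, $\D F(\tau,p)=O(\varepsilon)$, and
\begin{equation}\label{eq:w}
\dot w(\tau)=F(\tau,p)+\D F(\tau,p)\,w(\tau)+O(\|w(\tau)\|^2).
\end{equation}
We use \eqref{eq:w} three times. First, it shows that $\dot w=O(\varepsilon^2+\|w\|)$. Since $w(t)=0$, Gr\"onwall's inequality gives $w=O(\varepsilon^2)$, and this proves the first claim. Second, \eqref{eq:w} now reads $\dot w=F(\tau,p)+O(\varepsilon^3)$. Therefore $w(\tau)=U(\tau)-U(t)+O(\varepsilon^3)$, where
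\[
U(\tau):=\sum_{j,l}\frac{h_1(\psi_j(p))\sin\theta_{j,l}(\tau)-h_2(\psi_j(p))\cos\theta_{j,l}(\tau)}{\sqrt{\omega_{j,l}}}\,B_{j,l}
\]
is an antiderivative of $F(\cdot,p)$. Third, we insert this into \eqref{eq:w} and obtain
\begin{equation}\label{eq:expansion}
\dot\gamma(\tau)=F(\tau,p)-\D F(\tau,p)\,U(t)+\D F(\tau,p)\,U(\tau)+O(\varepsilon^4)
\end{equation}
for $\tau\in[t,t+T]$.

As functions of $\tau$, the three main terms are trigonometric polynomials with frequencies in~$\Lambda$. The first two have constant term zero. By \eqref{eq:chain}, the $B_{i,k}$-component of the third is
\[
\sum_{j,l}\sqrt{\frac{\omega_{i,k}}{\omega_{j,l}}}\,\big(h_1'(\psi_i)\cos\theta_{i,k}+h_2'(\psi_i)\sin\theta_{i,k}\big)\big(h_1(\psi_j)\sin\theta_{j,l}-h_2(\psi_j)\cos\theta_{j,l}\big)\langle\nabla\psi_i,B_{j,l}\rangle,
\]
with the potentials evaluated at $p$ and the phases at~$\tau$. Because the frequencies are distinct, only the summand $(j,l)=(i,k)$ contributes to the constant term. Its contribution is
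\[
\tfrac12\,[h_1,h_2](\psi_i)\,\langle\nabla_i\psi_i,b_{i,k}\rangle=\langle Y(p),B_{i,k}\rangle .
\]
The $B_{i,k}$ are an orthonormal basis, so the constant term of the third term is $Y(p)$. Taking the half-period average of \eqref{eq:expansion} at time $t$ and using Lemma~\ref{lem:mean} proves the second claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
For a trajectory $\gamma$, define $V(t):=\psi(\bar\gamma(t))$. Consider a time $t$ at which $\varepsilon^2:=\psi(\gamma(t))\le\rho$, and put $p:=\gamma(t)$. By Proposition~\ref{prop:average}, $p$ and $\bar\gamma(t)$ lie in a fixed set $\Omega_L$, on which $\nabla^2\psi$ is bounded. Since $\nabla\psi(p)=O(\varepsilon)$, Proposition~\ref{prop:average} and Lemma~\ref{lem:descent} give
\begin{align}
V(t)&=\varepsilon^2+O(\varepsilon^3),\label{eq:V}\\
\dot V(t)&=\big\langle\nabla\psi(p)+O(\varepsilon^2),\,Y(p)+O(\varepsilon^4)\big\rangle\le-\kappa\,\varepsilon^4+O(\varepsilon^5).\label{eq:Vdot}
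\end{align}
Put $c:=\kappa/4$. Then there is $r\in(0,\rho/2]$, independent of $\gamma$ and $t$, such that
\begin{equation}\label{eq:lyap}
\tfrac34\,\psi(\gamma(t))\le V(t)\le\tfrac54\,\psi(\gamma(t))\qquad\text{and}\qquad\dot V(t)\le-c\,V(t)^2
\end{equation}
whenever $\psi(\gamma(t))\le2r$.

Now let $\gamma(t_0)=p_0$ with $\psi(p_0)\le r$. If $\psi\circ\gamma$ reached the value $2r$ at a first time $t_1>t_0$, then \eqref{eq:lyap} would give $\frac32r\le V(t_1)\le V(t_0)\le\frac54r$, which is impossible. So \eqref{eq:lyap} holds for all $t\ge t_0$. If $V(t)>0$, then $V>0$ and $(1/V)'\ge c$ on $[t_0,t]$, so that $1/V(t)\ge4/(5\psi(p_0))+c\,(t-t_0)$. Consequently,
\[
\psi(\gamma(t))\le\frac43\,V(t)\le\frac53\cdot\frac{\psi(p_0)}{1+c\,\psi(p_0)\,(t-t_0)} .
\]
This also holds if $V(t)=0$, and it proves~\eqref{eq:decay}.

Finally, Proposition~\ref{prop:average} and Lemma~\ref{lem:descent} give $\dot{\bar\gamma}(t)=O(\psi(\gamma(t))^{3/2})$. By \eqref{eq:decay}, this bound is integrable over $[t_0,\infty)$, so $\bar\gamma(t)$ converges to a point~$q$. Since $\gamma(t)-\bar\gamma(t)=O(\psi(\gamma(t)))\to0$, also $\gamma(t)\to q$, and $\psi(q)=0$ by continuity.\qed

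\begin{remark}
By \eqref{eq:V}, the factor $2$ in \eqref{eq:decay} can be replaced by any number greater than~$1$ if $r$ is decreased. The rate $1/t$ cannot be improved. Indeed, the equality in \eqref{eq:Vdot} shows that $\dot V=O(\varepsilon^4)=O(V^2)$. If $0<\psi(p_0)\le r$, then $1/V$ therefore grows at most linearly, and so does $1/\psi(\gamma(t))$.
\end{remark}

\section{Comparison to related approaches}\label{sec:comparison}
The control law, Theorem~\ref{thm:main}, and the vector field $Y$ are due to Suttner and Sun~\cite{SS2018}. So is the observation that the remainders are of higher order in $\psi$, which is why small frequencies are allowed. The statement of Proposition~\ref{prop:lower} is their Proposition~3.7(c). Lemma~\ref{lem:descent} follows their Lemma~5.3, and the Hessian bound in Lemma~\ref{lem:taylor} occurs in the proof of their Lemma~5.1. All of these have been proved above. The proof in~\cite{SS2018} is the simplest earlier one known to us, and ours is simpler in three respects.

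First, the averaging in~\cite{SS2018} integrates by parts twice, with two families of oscillatory corrector functions. This requires showing that the Lie derivatives of $\psi$ along the control vector fields are of class $C^2$ across the zeros of the $\psi_i$, and estimating iterated Lie derivatives up to third order. Here the correctors are replaced by the cancellation in Lemma~\ref{lem:mean}, and the only regularity needed is that $\D F$ is Lipschitz.

Second, the result of the averaging in~\cite{SS2018} is an integral inequality for the oscillating function $\psi\circ\gamma$. The rate has still to be extracted from it, and convergence to a point takes a further integration by parts. Here the rate comes from the differential inequality \eqref{eq:lyap}, and convergence comes from the same estimate for $\bar\gamma$.

Third, the lower gradient bound is obtained in~\cite{SS2018} from the characterization of infinitesimal rigidity by regular points, a parametrization of the image of the edge map, and a finiteness argument in the orbit space of the Euclidean group. The proof of Proposition~\ref{prop:lower} works directly from the definition.

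The tools we use instead have their own history. Projection onto the manifold of minimizers is the usual way to derive a Polyak--\L ojasiewicz inequality from the Morse--Bott condition; see, e.g.,~\cite{Rebjock2023}. Expansions with a frozen state over one common period are used in~\cite{GZE2018}. Averaging over a moving window is classical~\cite{SVM2007}, and it underlies the time-delay approach of~\cite{Fridman2020}, which is applied to Lie bracket systems in~\cite{Zhang2023}. Cancelling an oscillation by a copy shifted by half a period is the principle of posicast control~\cite{Smith1957}, and composing such filters for several frequencies is standard in input shaping~\cite{Singer1990}. Our contribution is to apply this filter to the trajectory as a device of proof, where it takes over the role of a common period.

\section{Conclusions}\label{sec:conclusions}
We have proved the stability theorem of Suttner and Sun in its full generality from a first-order Taylor expansion, Gr\"onwall's inequality, and a finite average of time shifts. Rigidity enters only through the gradient inequality of Proposition~\ref{prop:lower}. The averaging step uses no arithmetic relation among the frequencies, so it may also shorten other stability proofs for systems with finitely many sinusoidal inputs.

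\end{document}
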